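\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}

\title{Bin Packing, Pure $O$-Sequences and the Interval Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Interval Conjecture of Boij, Migliore, Mir\'o-Roig, Nagel and Zanello asserts that when all entries but one of a pure $O$-sequence are fixed, the possible values of the remaining entry form an interval. It holds in two variables and fails in four, and the case of three variables was left open. We show that it fails in three variables, and that no weaker restriction on the set of possible values can replace it. For every $r\geq 3$, every nonempty finite subset of $\Z^m$ is, up to translation, the set of possible values of $m$ consecutive entries of a pure $O$-sequence in $r$ variables. The proof encodes bin packing problems in monomial order ideals. We also show that the sequences missing from these gaps are Hilbert functions of level algebras, that arbitrarily long gaps occur in the last entry, and that in three variables the longest gaps have length linear in the type.
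\end{abstract}

\maketitle

\section{Introduction}
In this paper, we settle the three-variable case of the Interval Conjecture for pure $O$-sequences. The problem and its solution draw on the following topics.

\begin{enumerate}
\item \emph{Pure $O$-sequences.} An \emph{order ideal} is a finite nonempty set $X$ of monomials which is closed under taking divisors. Its \emph{$h$-vector} $(h_0,\dots,h_e)$ counts its monomials by degree. We call the maximal monomials of $X$ its \emph{generators}. If they all have degree $e$, then $X$ is \emph{pure} and its $h$-vector is a \emph{pure $O$-sequence} of \emph{socle degree} $e$, \emph{codimension} $h_1$ and \emph{type} $h_e$. These sequences are the Hilbert functions of Artinian monomial level algebras. They go back to Stanley \cite{Sta77}, who conjectured that they include the $h$-vectors of all matroids. Their first halves are completely understood \cite{Hib89,Hau05,BMMNZ12}, but their second halves are not.

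\item \emph{The Interval Conjecture.} Zanello \cite{Zan09} conjectured an interval property for the Hilbert functions of level algebras. Boij, Migliore, Mir\'o-Roig, Nagel and Zanello \cite[Conjecture~4.1]{BMMNZ12} proposed its monomial version, known as the ICP, as a substitute for a classification of pure $O$-sequences. It states that if
\[
(h_0,\dots,h_i,\dots,h_e)\quad\text{and}\quad(h_0,\dots,h_i+\alpha,\dots,h_e)
\]
are pure $O$-sequences, then so is $(h_0,\dots,h_i+\alpha',\dots,h_e)$ whenever $0<\alpha'<\alpha$. They proved it for $e\leq 3$, and H\`a, Stokes and Zanello \cite{HSZ13} used that case to prove Stanley's conjecture in rank three. The ICP also holds in codimension two, where pure $O$-sequences are described by linear inequalities (see \cite{Iar84} and \cite[Proposition~4.5]{BMMNZ12}).

Constantinescu and Varbaro \cite{CV15} disproved the ICP in codimension four. The sequence $(1,4,10,13,h_4,9,3)$ is pure for $h_4=12$ and $h_4=14$, and an exhaustive computer search shows that it is not pure for $h_4=13$. Pastine and Zanello \cite{PZ15} disproved the analogous statement for $f$-vectors of pure simplicial complexes. The case of three variables is singled out as open in \cite{HSZ13} and in the survey \cite{MNZ13}, and we know of no later published result on it.

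\item \emph{Bin packing.} Given items of integer sizes and bins of integer capacities, one asks whether the items can fill the bins exactly. Such problems can express complicated logical constraints. We borrow two standard devices from the theory of NP-completeness \cite{GJ79}: storing separate constraints in separate digits, and arranging items in a ring that can be paired off in only two ways.
\end{enumerate}

Our main result says that the set of possible values of an entry, or of several consecutive entries, can have any shape at all.

\medskip
(\textbf{A Restatement of Theorem~\ref{T:main}})
Let $r\geq 3$ and $m\geq 1$, and let $S\subseteq\Z^m$ be finite and nonempty. There is a sequence $h=(1,r,h_2,\dots,h_e)$ with the following property. For $v\in\Z^m$, adding $v$ to the entries $(h_{e-3},\dots,h_{e-m-2})$ of $h$ produces a pure $O$-sequence if and only if $v\in S$.
\medskip

In particular, the ICP holds in codimension $r$ if and only if $r\leq 2$. No computer search is involved.

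The idea is to consider order ideals in $x,y,z$ which do not contain $z^2$. Such an order ideal consists of two nested staircases in $x$ and $y$. Its $h$-vector records the lengths of the steps of both staircases, but forgets their order and the staircase to which each step belongs. To recover an order ideal one has to fit the steps of one staircase into those of the other, and this is a bin packing problem. Lowering one entry of the $h$-vector by $1$ replaces two items of size $s$ by items of sizes $s-1$ and $s+1$.

We also obtain the following results.
\begin{enumerate}
\item There is an explicit counterexample to the ICP of codimension $3$ and type $15$ which can be checked by hand (Example~\ref{E:explicit}).
\item The sequences missing from the gaps of Theorem~\ref{T:main} are Hilbert functions of level algebras (Theorem~\ref{T:level}). Thus it is the requirement of monomial relations that creates these gaps.
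\item In three variables the ICP also fails for the last entry, with arbitrarily long gaps (Theorem~\ref{T:type}).
\item In three variables, two pure $O$-sequences of type $t$ which differ in a single entry differ there by at most $(5t+1)/4$. Our gaps attain this bound up to a constant factor (Proposition~\ref{P:length}).
\end{enumerate}

The paper is arranged as follows. In Section~\ref{S:prelim}, we read the $h$-vector of an order ideal from its staircases; in Section~\ref{S:criterion}, we encode bin packing problems; in Section~\ref{S:main}, we prove the main theorem; in Section~\ref{S:level}, we construct the level algebras; in Section~\ref{S:type}, we treat the last entry; and in Section~\ref{S:length}, we bound the length of a gap.

\section{Preliminaries on Layered Order Ideals}\label{S:prelim}
We write $[a,b]$ for the set of integers from $a$ to $b$, and $a_+=\max(a,0)$. The \emph{length} of an interval of integers is its cardinality. Sums over a multiset are taken with multiplicity.

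\begin{definition}\label{D:layered}
Let $w\in\{2,3\}$, let $e\geq 2w$ and put $d=e+1-w$. An order ideal $Y$ in $x,y,z$ is \emph{$w$-layered} if it consists of the divisors of some monomials of degree $e$ which are not divisible by $z^w$, and possibly of $x^d$ and $y^d$. For $0\leq c\leq w-1$, let
\[
T_c=\{a\in[0,d]\mid x^ay^{d-a}z^c\in Y\}.
\]
A \emph{run in layer $c$} is a maximal nonempty interval contained in $[0,d]\setminus T_c$. If its length is $\rho$, then its \emph{label} is $\rho+w-1-c$.
\end{definition}

Since $T_{c+1}\subseteq T_c$, each run in layer $c<w-1$ lies in a unique run in layer $c+1$.

\begin{lemma}\label{L:labels}
Let $Y$ be $w$-layered, and let $\M(Y)$ be the multiset of labels of all its runs.
\begin{enumerate}
\item For $w-1\leq j\leq d$, we have
\[
h_{e-j}(Y)=w(e-j+1)-\binom w2-\sum_{\mu\in\M(Y)}(\mu-j)_+.
\]
\item Let $f:\Z\to\Z$ be supported in $[w,d]$. Suppose that the formula in (1) holds for $w-1\leq j\leq d$ with the last sum replaced by $\sum_\mu f(\mu)(\mu-j)_+$. Then, for every $\mu\geq w$, exactly $f(\mu)$ runs have label $\mu$. In particular, $f\geq 0$.
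\end{enumerate}
\end{lemma}

\begin{proof}
For (1), fix $c$ and put $k=j+c-w+1$, so that $0\leq k\leq d$. The monomials of degree $e-j$ with $z$-exponent $c$ are $x^ay^{d-k-a}z^c$ for $0\leq a\leq d-k$. Every generator of $Y$ has degree at least $d$ in $x$ and $y$. Hence such a monomial belongs to $Y$ if and only if $[a,a+k]$ meets $T_c$. A run of length $\rho$ and label $\mu$ in layer $c$ contains $(\rho-k)_+=(\mu-j)_+$ of the intervals $[a,a+k]$. Since $d-k+1=e-j+1-c$, summing over $c$ gives the formula.

For (2), the functions $\sum_{\mu\in\M(Y)}(\mu-j)_+$ and $\sum_\mu f(\mu)(\mu-j)_+$ agree for $w-1\leq j\leq d$. The second vanishes for $j\geq d$. So does the first, because it is nonnegative and nonincreasing. They therefore agree for all $j\geq w-1$, and we compare their second differences at $j=\mu$.
\end{proof}

\begin{lemma}\label{L:spacing}
Let $Y$ be $w$-layered.
\begin{enumerate}
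\item If $\rho_1,\dots,\rho_k$ are the lengths of distinct runs in layer $w-1$, then $\sum_i(\rho_i+1)\leq d+2$.
\item Let $c<w-1$. If $\rho_1,\dots,\rho_k$ are the lengths of distinct runs in layer $c$ which lie in a run $R$ of length $\rho$ in layer $c+1$, then
\[
\sum_i(\rho_i+w-c)\leq\rho+w-c.
\]
\end{enumerate}
If equality holds in (1) (respectively in (2)), then the listed runs contain both ends of $[0,d]$ (respectively of $R$), and consecutive ones are separated by exactly one point (respectively $w-c$ points), all in $T_{w-1}$ (respectively in $T_c$).
\end{lemma}

\begin{proof}
Part (1) holds because distinct runs in a layer are not adjacent. For (2), let $B$ be a maximal interval of $T_c$ lying between two runs inside $R$. It suffices to show that $|B|\geq w-c$. The set $B$ is disjoint from $T_{c+1}$ and contains neither $0$ nor $d$. Hence, for $a\in B$, the monomial $x^ay^{d-a}z^c$ divides a generator of the form $x^{a'}y^{e-c-a'}z^c$. The interval $[a'-(w-1-c),a']\cap[0,d]$ contains $a$ and lies in $T_c$, so it lies in $B$. As it contains neither $0$ nor $d$, its length is $w-c$. The statements about equality follow from the same count.
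\end{proof}

\section{A Bin Packing Criterion for Pure $O$-Sequences}\label{S:criterion}

\subsection{The Sequence of a Packing Problem}

\begin{definition}\label{D:packing}
A \emph{packing problem} $P=(\A;b_1,\dots,b_q)$ consists of a multiset $\A$ of integers $\geq 3$, called \emph{items}, and integers $b_1,\dots,b_q\geq 3$, called \emph{capacities}, such that the items and the capacities have the same sum $b$. It is \emph{solvable} if $\A$ can be partitioned into $q$ parts with sums $b_1,\dots,b_q$.

Let $3\leq r<q$. Put
\[
\Lambda_i=2^ib,\qquad c_i=b_i+\Lambda_i,\qquad e=\sum_{i=1}^q(c_i-1)-1,
\]
and let $\M$ be the multiset consisting of the numbers $c_i-2$ and $\Lambda_i-1$ for $1\leq i\leq q$ and the numbers $a-1$ for $a\in\A$. The sequence $h(P,r)=(h_0,\dots,h_e)$ is defined by $h_0=1$ and
\begin{equation}\label{Eq:h}
h_{e-j}=2(e-j)+r-2-\sum_{\mu\in\M}(\mu-j)_+\qquad(0\leq j\leq e-1).
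\end{equation}
\end{definition}

Note that $e$ depends only on the capacities, and that $e>r$. Let $n=|\A|$. The multiset $\M$ has $n+2q$ elements, all in $[2,e-2]$, and their sum is $2e+2-n-q$. Therefore
\begin{equation}\label{Eq:ends}
h_1=r,\qquad h_2=r+2,\qquad h_e=n+q+r-4,\qquad h_{e-1}=2n+3q+r-6\geq 2h_e+3.
\end{equation}

\begin{theorem}\label{T:criterion}
The sequence $h(P,r)$ is a pure $O$-sequence if and only if $P$ is solvable.
\end{theorem}

\begin{proof}
Suppose that $\A_1,\dots,\A_q$ is a solution of $P$. Divide $[0,e-1]$ into intervals of lengths $c_1-2,\dots,c_q-2$, separated by single points. Divide the $i$-th of these into intervals of lengths $a-2$ for $a\in\A_i\cup\{\Lambda_i\}$, separated by pairs of adjacent points. This is possible because these numbers $a$ add up to $c_i$.

Take the monomial $x^ay^{e-1-a}z$ for each single point $a$, and the monomial $x^ay^{e-a}$ for each pair $\{a-1,a\}$. These $q-1+n$ monomials generate a pure $2$-layered order ideal whose multiset of labels is $\M$. By Lemma~\ref{L:labels}(1) and \eqref{Eq:ends}, its $h$-vector is $h(P,3)$. Adding the $e$-th powers of $r-3$ new variables as generators gives $h(P,r)$.

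Conversely, suppose that $h(P,r)$ is the $h$-vector of a pure order ideal. By \eqref{Eq:ends}, Proposition~\ref{P:shape} below and Lemma~\ref{L:labels}(2), there is a $2$-layered order ideal whose labels $\geq 2$ are exactly the elements of $\M$.

Call its runs in layer $1$ \emph{outer} and its runs in layer $0$ \emph{inner}. Define the \emph{size} of a run to be its length plus $2$. A run with label $\mu$ then has size $\mu+2$ if it is outer, and size $\mu+1$ if it is inner. Any run with label less than $2$ has size $3$. Lemma~\ref{L:spacing} gives two constraints.
\begin{enumerate}
\item[(a)] The sum of $(\text{size}-1)$ over all outer runs is at most $e+1=\sum_i(c_i-1)$.
\item[(b)] The sizes of the inner runs in an outer run add up to at most its size.
\end{enumerate}

We have $\max\A-1<\Lambda_1-1<c_1-2<\dots<\Lambda_q-1<c_q-2$. Let $R_i$ and $R_i'$ be the unique runs with labels $c_i-2$ and $\Lambda_i-1$. We claim that $R_i$ is outer and that $R_i'$ is an inner run contained in $R_i$.

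Suppose that the claim holds for all indices $l>i$. By (b), any further inner run in such an $R_l$ has size at most $b_l<\Lambda_i$. The run $R_i'$ has size at most $\Lambda_i+1$. Every run other than the $R_l$ and $R_l'$ with $l\geq i$ has size less than $\Lambda_i$. If $R_i$ were inner, it would have size $c_i-1\geq\Lambda_i+2$, and no outer run could contain it. So $R_i$ is outer. If $R_i'$ were outer as well, then (a) would give
\[
\Lambda_i\leq\sum_{l<i}(c_l-1)\leq b+\sum_{l<i}\Lambda_l=\Lambda_i-b,
\]
which is absurd. So $R_i'$ is inner and has size $\Lambda_i$, and only $R_i$ can contain it. The claim follows by descending induction on $i$.

The runs $R_1,\dots,R_q$ already give equality in (a), so there are no other outer runs. Hence for each $a\in\A$ the corresponding run with label $a-1$ is inner, has size $a$, and lies in some $R_i$. By (b), the items assigned to $R_i$ in this way add up to at most $c_i-\Lambda_i=b_i$. Since the items and the capacities have the same sum, equality holds for every $i$. Thus $P$ is solvable.
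\end{proof}

\subsection{Order Ideals with Few Quadrics}

\begin{proposition}\label{P:shape}
Let $X$ be a pure order ideal of socle degree $e>r\geq 3$ with $h_1=r$, $h_2=r+2$ and $h_{e-1}\geq 2h_e+3$. Then there are variables $x,y,z$ such that the monomials of $X$ in $x,y,z$ form a $2$-layered order ideal $Y$, and $h_i(Y)=h_i-(r-3)$ for $1\leq i\leq e-1$.
\end{proposition}

\begin{proof}
Call a variable $u\in X$ \emph{heavy} if $u^2\in X$, and \emph{light} otherwise. Since $e>r$, every generator involves a heavy variable. So for each light variable $v$ we may choose a heavy variable $\phi(v)$ with $v\phi(v)\in X$. The quadrics $u^2$ and $v\phi(v)$ account for $r$ elements of $X$. We call the remaining two quadrics of $X$ \emph{extra}.

A generator involving $k$ variables is divisible by $\binom k2$ squarefree quadrics, and at most $k-1$ of them are not extra. Hence $k\leq 3$. Such a generator has $k$ divisors of degree $e-1$. The inequality $h_{e-1}\geq 2h_e+3$ therefore shows that at least three generators involve three variables.

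No generator involves three heavy variables, as this would give three extra quadrics. Consider a generator $u^{e-2}vv'$ with $v$ and $v'$ light. Then $vv'$ is extra. A second generator $(u')^{e-2}vv'$ would force one of $uv,u'v$ and one of $uv',u'v'$ to be extra as well. So there are at most two generators with two light variables. Consequently some generator involves two heavy variables $x,y$ and a light variable $z$. The extra quadrics are then $xy$ and one of $xz,yz$, and $\phi(z)\in\{x,y\}$.

Now let a generator involve a variable $v\notin\{x,y,z\}$. Suppose that it involves two more variables $v'$ and $v''$. The quadrics $vv'$ and $vv''$ are not extra, which forces $v$ to be heavy and $v',v''$ to be light. Then $v'v''$ is an extra quadric with no heavy variable, a contradiction. So the generator is either $u^e$ with $u\notin\{x,y,z\}$ heavy, or $\phi(u)^{e-1}u$ with $u\notin\{x,y,z\}$ light.

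It follows that for $1\leq i\leq e-1$ the monomials of degree $i$ in $X\setminus Y$ are the $u^i$ with $u$ heavy and the $\phi(u)^{i-1}u$ with $u$ light, where $u\notin\{x,y,z\}$. There are $r-3$ of them. Finally, $Y$ consists of the divisors of the generators of $X$ in $x,y,z$, and possibly of $x^{e-1}$ and $y^{e-1}$. As $z^2\notin Y$, it is $2$-layered.
\end{proof}

\begin{example}\label{E:explicit}
Take the four capacities
\[
1001105,\qquad 11105,\qquad 110105,\qquad 1100105
\]
and the eight items
\[
1001,\ 1101;\qquad 10001,\ 10100;\qquad 100000,\ 100100;\qquad 1000000,\ 1000101.
\]
Let $P_0$, $P_1$ and $P_2$ be obtained by adding the four small items $\{4,4,4,4\}$, $\{3,4,4,5\}$ and $\{3,3,5,5\}$ respectively.

In any sum of items there is no carry into the hundreds digit or a higher digit. So in a solution the two items with a given number of digits go to the two bins which have a $1$ in their leading position, one to each. Moreover, each bin receives exactly one item with hundreds digit $1$. This leaves two placements of the eight large items. The unused capacities are $(4,4,4,4)$ in one and $(3,3,5,5)$ in the other. Therefore $P_0$ and $P_2$ are solvable, and $P_1$ is not.

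The sequences $h(P_\alpha,3)$ have socle degree $68895015$ and differ in one entry only:
\[
h(P_\alpha,3)=(1,3,5,7,\dots,83,\ 69-\alpha,\ 51,33,15).
\]
By Theorem~\ref{T:criterion}, the values $69$ and $67$ give pure $O$-sequences and the value $68$ does not.
\end{example}

\section{The Main Theorem}\label{S:main}

For a sequence $h=(h_0,\dots,h_e)$ and a vector $v=(v_3,\dots,v_{m+2})\in\Z^m$, let $h^v$ be the sequence obtained by adding $v_j$ to $h_{e-j}$ for $3\leq j\leq m+2$.

\begin{theorem}\label{T:main}
Let $r\geq 3$ and $m\geq 1$, and let $S\subseteq\Z^m$ be finite and nonempty. There is a sequence $h=(1,r,r+2,h_3,\dots,h_e)$ with $e>m+4$ such that, for $v\in\Z^m$, the sequence $h^v$ is a pure $O$-sequence if and only if $v\in S$.
\end{theorem}

\begin{proof}
Choose $K\geq 1$ with $S\subseteq[-K,K]^m$, and put $M=4K+r$. For $v\in\Z^m$, set $v_j=0$ when $j\notin[3,m+2]$, and define
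\[
\delta_v(\mu)=-v_{\mu-1}+2v_\mu-v_{\mu+1}.
\]
This function is supported in $[2,m+3]$. Summation by parts gives
\begin{equation}\label{Eq:delta}
\sum_\mu\delta_v(\mu)=\sum_\mu\mu\,\delta_v(\mu)=0,\qquad\sum_\mu\delta_v(\mu)(\mu-j)_+=-v_j\quad(j\in\Z).
\end{equation}

Call $v$ \emph{admissible} if $M+\delta_v(\mu)\geq 0$ for all $\mu$. In that case let $\A_v$ be the multiset with $M+\delta_v(\mu)$ copies of $\mu+1$ for each $\mu\in[2,m+3]$. Every $v\in[-K,K]^m$ is admissible. By \eqref{Eq:delta}, all the $\A_v$ have the same cardinality $p=(m+2)M$ and the same sum, and $\A_v$ determines $v$.

Apply Proposition~\ref{P:ring} below to the multisets $\A_v$ with $v\in S$. We obtain $2p>r$ capacities and a multiset $\F$ of integers greater than $m+4$. For admissible $v$, the packing problem $P_v$ with these capacities and with items $\F\cup\A_v$ is solvable if and only if $v\in S$. Put $h=h(P_0,r)$.

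If $v$ is admissible, then $h^v=h(P_v,r)$ by \eqref{Eq:h} and \eqref{Eq:delta}, and the assertion follows from Theorem~\ref{T:criterion}.

It remains to show that $v$ is admissible whenever $h^v$ is pure. The entries in \eqref{Eq:ends} do not depend on $v$, so Proposition~\ref{P:shape} applies. We may then apply Lemma~\ref{L:labels}(2) with $f$ equal to $\delta_v$ plus the multiplicity function of the multiset $\M$ of $P_0$. On $[2,m+3]$ we have $f=M+\delta_v$, and the lemma gives $f\geq 0$.
\end{proof}

\begin{corollary}\label{C:ICP}
For all $r\geq 3$ and $k\geq 2$, there are two pure $O$-sequences of codimension $r$ which differ in a single entry, by exactly $k$, such that none of the $k-1$ sequences between them is pure. For $r=3$ they can be chosen of type $84k+62$.
\end{corollary}

\begin{proof}
Take $m=1$, $S=\{0,k\}$ and $K=k$. For $r=3$ we have $p=12k+9$. The packing problems have $5p$ items and $2p$ capacities, so the type is $7p-1$ by \eqref{Eq:ends}.
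\end{proof}

The next construction adapts the truth-setting ring from the reduction of satisfiability to three-dimensional matching \cite[Section~3.1]{GJ79}.

\begin{proposition}\label{P:ring}
Let $\A_1,\dots,\A_T$ be multisets, each consisting of $p\geq 2$ integers $\geq 3$ with sum $s$. There are $2p$ capacities and a multiset $\F$ of $2p\max(T,2)$ items with the following property. If $\A$ is any multiset of $p$ integers $\geq 3$ with sum $s$, then these capacities and the items $\F\cup\A$ form a packing problem, which is solvable if and only if $\A$ is one of $\A_1,\dots,\A_T$. The elements of $\F$ can be taken arbitrarily large.
\end{proposition}

\begin{proof}
By repeating a multiset we may assume that $T\geq 2$. Write $\A_\sigma=\{a_{\sigma,1},\dots,a_{\sigma,p}\}$, and put $s_{\sigma,j}=a_{\sigma,1}+\dots+a_{\sigma,j}$, so that $s_{\sigma,0}=0$ and $s_{\sigma,p}=s$. Let $\beta$ be a large integer, and put $\Xi_j=\beta^{2j}$ and $H_j=\beta^{2j+1}$ for $1\leq j\leq p$. The multiset $\F$ consists of the items
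\[
\xi_{j,\sigma}=\Xi_j+\sigma\beta-s_{\sigma,j},\qquad\eta_{j,\sigma}=H_j-\sigma\beta+s_{\sigma,j-1}\qquad(1\leq j\leq p,\ 1\leq\sigma\leq T).
\]
Reading the index $j+1$ modulo $p$, we have
\[
\xi_{j,\sigma}+\eta_{j,\sigma}=\Xi_j+H_j-a_{\sigma,j},\qquad\xi_{j,\sigma}+\eta_{j+1,\sigma}=L_j,
\]
where $L_j=\Xi_j+H_{j+1}$ for $j<p$ and $L_p=\Xi_p+H_1-s$. For each $j$, take a bin $B_j$ of capacity $\Xi_j+H_j$ and a bin $B_j'$ of capacity $(T-1)L_j$.

If $\A=\A_\sigma$, then we put $\xi_{j,\sigma}$, $\eta_{j,\sigma}$ and $a_{\sigma,j}$ into $B_j$, and we put all $\xi_{j,\tau}$ and $\eta_{j+1,\tau}$ with $\tau\neq\sigma$ into $B_j'$. This is a solution. It also shows that the items and the capacities have the same sum for every $\A$ under consideration.

Conversely, suppose that there is a solution for $\A$. All items and capacities are polynomials in $\beta$ whose coefficients are bounded independently of $\beta$ and $\A$. For large $\beta$, the equation for each bin must therefore hold coefficient by coefficient.

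The coefficients of $\beta^2,\dots,\beta^{2p+1}$ show that $B_j$ contains exactly two elements of $\F$, of the form $\xi_{j,\sigma_j}$ and $\eta_{j,\tau_j}$. They also show that $B_j'$ contains all the other items $\xi_{j,\sigma}$ and all the other items $\eta_{j+1,\tau}$. The coefficient of $\beta$ gives $\sigma_j=\tau_j$ in $B_j$, and $\sigma_j=\tau_{j+1}$ in $B_j'$. So all these indices are equal to a single $\sigma$.

The bins $B_j'$ are now full, and $B_j$ has unused capacity $a_{\sigma,j}>0$. Since $\A$ has $p$ elements, each $B_j$ receives exactly one of them. Hence $\A=\A_\sigma$.
\end{proof}

\section{Level Algebras in the Gaps}\label{S:level}

A standard graded Artinian algebra is \emph{level} if its socle lies in a single degree. The sequence missing from the example of Constantinescu and Varbaro is the Hilbert function of a level algebra \cite{MNZ13}. The same is true of all the sequences $h(P,r)$.

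\begin{theorem}\label{T:level}
Let $\kk$ be an infinite field. For every packing problem $P$ with $q>r\geq 3$ capacities, solvable or not, $h(P,r)$ is the Hilbert function of an Artinian level $\kk$-algebra. In particular, in the proof of Theorem~\ref{T:main}, the sequence $h^v$ is a level Hilbert function for all $v\in[-K,K]^m$.
\end{theorem}

\begin{proof}
It suffices to treat $r=3$. Indeed, we can then adjoin variables $u_4,\dots,u_r$ with $u_i^{e+1}=0$ whose products with all other variables are zero.

Let $R=\kk[x,y]$ and $\A=\{a_1,\dots,a_n\}$. Put $\alpha_i=\sum_{l<i}(c_l-1)$, so that $\alpha_1=0$ and $\alpha_{q+1}=e+1$. The ideal $I_1=(x^{\alpha_i}y^{e+1-\alpha_{i+1}}\mid 1\leq i\leq q)$ has the resolution
\[
0\to R(-e-1)^{q-1}\to F\to I_1\to 0,
\]
where $F$ is free on generators $f_i$ of degree $e+2-c_i$. The socle of $R/I_1$ lies in degree $e-1$.

Choose a product of $b$ pairwise non-proportional linear forms, none proportional to $x$. Factor it in two ways, as $g_1\cdots g_q$ with $\deg g_i=b_i$ and as $p_1\cdots p_n$ with $\deg p_l=a_l$. Let $E$ be free on generators $\lambda_i$ of degree $e+2-\Lambda_i$ and $\epsilon_l$ of degree $e+2-a_l$. Define $\psi:E\to F$ by
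\[
\psi(\lambda_i)=g_if_i,\qquad\psi(\epsilon_l)=\sum_{i=1}^qx^{k_{il}}\frac{g_i}{\gcd(g_i,p_l)}f_i.
\]
Here the exponents $k_{il}$ are chosen so that $\psi$ has degree zero. They satisfy $k_{il}\geq\Lambda_i-a_l>0$.

In the module $\bar F=\bigoplus_i(R/(g_i))f_i$, the image of $\epsilon_l$ has annihilator $(p_l)$. As the $p_l$ are pairwise coprime, these images generate a submodule isomorphic to $\bigoplus_l(R/(p_l))\epsilon_l$. Both this submodule and $\bar F$ have dimension $b$ in all large degrees. So $C=\operatorname{coker}\psi$ has finite length, and it has the resolution
\[
0\to R(-e-2)^n\to E\to F\to C\to 0.
\]
Hence the socle of $C$ lies in degree $e$, and $C$ vanishes in higher degrees. In particular, $\psi(E)$ contains the kernel of $F\to I_1$. The image $I_0$ of $\psi(E)$ in $I_1$ therefore satisfies $I_1/I_0\cong C$.

Let $A=\kk[x,y,z]/(I_0,zI_1,z^2)=R/I_0\oplus z\cdot R/I_1$. Its socle is the direct sum of the socle of $I_1/I_0$ and $z$ times the socle of $R/I_1$. So $A$ is level of socle degree $e$. By the two resolutions, its Hilbert series satisfies
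\[
(1-s)^2H_A(s)=(1-s)^2\bigl((1+s)H_{R/I_1}(s)+H_C(s)\bigr)\equiv 1+s-\sum_{\mu\in\M}s^{e+1-\mu}\pmod{s^{e+1}}.
\]
Comparing coefficients gives \eqref{Eq:h} with $r=3$.
\end{proof}

\section{Gaps in the Last Entry}\label{S:type}

Theorem~\ref{T:main} keeps the type fixed. With a third layer we can produce gaps in the type itself.

\begin{theorem}\label{T:type}
For every odd $N\geq 5$, there are integers $h_0,\dots,h_{e-1}$ with $h_1=3$ and the following property. For $1\leq t\leq 10N+6$, the sequence $(h_0,\dots,h_{e-1},t)$ is a pure $O$-sequence if and only if $t=9N+8$ or $t=10N+6$.
\end{theorem}

\begin{proof}
Let $\beta$ be sufficiently large in terms of $N$. For $\nu\in\{2,N\}$, put
\[
\bar\nu=N+2-\nu,\qquad u_\nu=2N\beta/\nu,\qquad v_\nu=2N\beta^2/\nu.
\]
In a multiset, $[a]^k$ stands for $k$ copies of $a$.

\smallskip
\emph{Step 1: two order ideals.} Fix $\nu\in\{2,N\}$ and let
\begin{align*}
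\G_2&=\{[u_\nu-1]^\nu,\ [\beta^3]^{6N}\},\\
\G_1&=\{[u_{\bar\nu}-1]^{\bar\nu},\ [u_{\bar\nu}-2]^{\bar\nu},\ [v_{\bar\nu}-3]^{\bar\nu}\},\\
\G_0&=\{[u_\nu-2]^\nu,\ [v_\nu-3]^\nu,\ [v_\nu-4]^\nu\}.
\end{align*}
The sums $W_c=\sum_{\rho\in\G_c}(\rho+3-c)$ do not depend on $\nu$:
\[
W_2=2N\beta+6N(\beta^3+1),\qquad W_1=4N\beta+2N\beta^2,\qquad W_0=2N\beta+4N\beta^2.
\]
Put $e=W_2+W_1+W_0+\beta^4+1$ and $d=e-2$.

We go through $[0,d]$ from left to right. For $c=2,1,0$ in this order and for each $\rho\in\G_c$, skip $\rho$ points and then mark the next $3-c$ points. If $a$ is the last point of this mark, take the generator $x^ay^{e-c-a}z^c$. At the end $\beta^4$ points remain. The resulting pure order ideal $X_\nu$ is $3$-layered. Its runs in layer $c$ have the lengths in $\G_c\cup\dots\cup\G_2$, together with one further run at the right end. Its multiset of labels $\M$ consists of
\begin{gather*}
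[u_\kappa-1]^\kappa,\quad[u_\kappa]^{2\kappa},\quad[u_\kappa+1]^\kappa,\quad[v_\kappa-2]^\kappa,\quad[v_\kappa-1]^\kappa\qquad(\kappa=2,N),\\
[\beta^3]^{6N},\quad[\beta^3+1]^{6N},\quad[\beta^3+2]^{6N},\\
\beta^4+W_0+W_1,\quad\beta^4+W_0+1,\quad\beta^4+2.
\end{gather*}
This does not depend on $\nu$. So $X_2$ and $X_N$ have the same $h_0,\dots,h_{e-2}$ by Lemma~\ref{L:labels}(1), and $h_3=9$.

A generator with $z$-exponent $2$, $1$ or $0$ has respectively $3$, $3$ or $2$ divisors of degree $e-1$, and $6$, $5$ or $3$ divisors of degree $e-2$. No two generators share any of these. Hence
\[
h_{e-2}=51N+30,\qquad h_{e-1}=27N+18,\qquad h_e(X_\nu)=9N+6+\nu.
\]
This proves the ``if'' part.

\smallskip
\emph{Step 2: the number of runs in each layer.} Let $X$ be a pure order ideal with the same $h_0,\dots,h_{e-1}$ and with type $t\leq 10N+6$. Since $h_{e-2}>5t$, some generator is divisible by $x^2y^2z^2$. So the unique cubic missing from $X$ is the cube of a variable, which we may call $z$. Thus $X$ is $3$-layered, and by Lemma~\ref{L:labels}(2) its labels $\geq 3$ are exactly the elements of $\M$.

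Call the three runs with labels greater than $\beta^4$ \emph{large}, and call the other runs with labels in $\M$ \emph{ordinary}. The label of an ordinary run is within $2$ of exactly one of the numbers $u_2,u_N,v_2,v_N,\beta^3$, which we call its \emph{class}. All remaining runs have length at most $2$, and $|T_c|\leq 3t$. So in each layer the number of points outside the large and ordinary runs is bounded in terms of $N$. For large $\beta$, we may therefore compare total lengths coefficient by coefficient in the positive powers of $\beta$. This has three consequences.

First, each layer has exactly one large run. These runs are nested, so their lengths in layers $2$, $1$ and $0$ are $\beta^4+W_0+W_1$, $\beta^4+W_0$ and $\beta^4$.

Second, an ordinary run in layer $c\geq 1$ contains exactly one ordinary run of layer $c-1$, and the two have the same class. Indeed, as $N$ is odd, none of the polynomials $N\beta$, $2\beta$, $N\beta^2$, $2\beta^2$, $\beta^3$ is a sum of two or more of them, even with repetitions. In particular, the number of runs in a class does not decrease from layer $c$ to layer $c-1$.

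Third, the ordinary runs in layers $2$, $1$ and $0$ have total lengths $W_2$, $W_2+W_1$ and $W_2+W_1+W_0$, up to a bounded error. So each layer has $6N$ runs of class $\beta^3$. If layer $c$ has $U_c^\kappa$ runs of class $u_\kappa$, then
\[
NU_c^2+2U_c^N=2N,\ 6N,\ 8N\qquad\text{for }c=2,1,0.
\]
Since $N$ is odd, $\kappa$ divides $U_c^\kappa$. Hence there is a unique $\nu\in\{2,N\}$ with $U_2^\nu=\nu$, and $U_2^{\bar\nu}=0$. We also know that $U_2^\nu\leq U_1^\nu\leq U_0^\nu$ and that these numbers add up to $4\nu$. This determines all the $U_c^\kappa$. For the classes $v_2$ and $v_N$ the corresponding right-hand sides are $0$, $2N$ and $6N$, so exactly one of these classes, say $v_\omega$, is absent from layer $1$. The numbers of runs are therefore as follows.
\[
\begin{array}{c|ccccc}
&u_\nu&u_{\bar\nu}&v_\omega&v_{\bar\omega}&\beta^3\\\hline
\text{layer }2&\nu&0&0&0&6N\\
\text{layer }1&\nu&2\bar\nu&0&\bar\omega&6N\\
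\text{layer }0&2\nu&2\bar\nu&2\omega&\bar\omega&6N
\end{array}
\]

\smallskip
\emph{Step 3: the exact lengths.} By Lemma~\ref{L:spacing}(1), the lengths $\rho$ of the ordinary runs in layer $2$ satisfy $\sum(\rho+1)\leq W_2$. These lengths equal the labels, and the smallest labels in the two classes are $u_\nu-1$ and $\beta^3$. So equality holds, and these runs use up all the labels $u_\nu-1$ and $\beta^3$. The ordinary runs of layer $1$ inside them have labels at most $u_\nu$ and $\beta^3+1$ respectively, hence exactly these labels.

Call an ordinary run in layer $c\leq 1$ \emph{free} if it lies in the large run of layer $c+1$. The free runs in layer $0$ are $\nu$ runs of class $u_\nu$, whose labels are at least $u_\nu$, and all $2\omega$ runs of class $v_\omega$. Lemma~\ref{L:spacing}(2) gives
\[
W_0\geq\nu(u_\nu+1)+\omega(2v_\omega-1)=W_0+\nu-\omega.
\]
The free runs in layer $1$ are $2\bar\nu$ runs of class $u_{\bar\nu}$ and $\bar\omega$ runs of class $v_{\bar\omega}$. Using the smallest labels in these classes, we obtain in the same way
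\[
W_1\geq\bar\nu(2u_{\bar\nu}+1)+\bar\omega(v_{\bar\omega}-1)=W_1+\omega-\nu.
\]
Hence $\omega=\nu$, and equality holds in both estimates.

The ordinary runs in layer $2$ and the free runs in layers $1$ and $0$ thus have exactly the lengths $\G_2$, $\G_1$ and $\G_0$ of $X_\nu$. The labels that remain belong to the non-free ordinary runs in layer $0$, and they give these runs the lengths $\G_2\cup\G_1$. These are also the lengths of the ordinary runs in layer $1$. So every ordinary run in a layer $c\geq 1$ is equal, as a set, to the ordinary run of layer $c-1$ which it contains.

By the equality cases of Lemma~\ref{L:spacing}, the set $T_0$ now avoids $0$ and $d$. Its maximal intervals are $|\G_2|$ single points of $T_2$, together with $|\G_1|$ pairs in $T_1\setminus T_2$ and $|\G_0|$ triples in $T_0\setminus T_1$. A generator with $z$-exponent $c$ contributes an interval of $3-c$ points to $T_c$, and it is determined by this interval. So each maximal interval of $T_0$ comes from exactly one generator, and
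\[
t=|\G_2|+|\G_1|+|\G_0|=9N+6+\nu.\qedhere
\]
\end{proof}

\section{The Length of a Gap}\label{S:length}

The gaps in Corollary~\ref{C:ICP} grow linearly with the type. In three variables no faster growth is possible. We use the following consequence of planarity \cite[Chapter~3]{MS05}: a monomial ideal of $\kk[x,y,z]$ with $g\geq 3$ minimal generators has at most $2g-5$ minimal second syzygies. If the ideal is Artinian, then the number of these syzygies equals the number of maximal monomials outside it.

\begin{proposition}\label{P:length}
If two pure $O$-sequences of codimension $3$, socle degree $e$ and type $t$ differ in a single entry, then they differ there by at most $(5t+1)/4$. This bound is optimal up to a constant factor, even for pairs with no pure $O$-sequence between them.
\end{proposition}

\begin{proof}
Let $X$ be a pure order ideal in $x,y,z$ of socle degree $e$ and type $t$, and let $I$ be the ideal spanned by the monomials outside $X$. Put $D=(xyz)^{e+1}$. Let $J$ be generated by $x^{e+2},y^{e+2},z^{e+2}$ and the monomials $D/u$, where $u$ is a generator of $X$. The maximal monomials outside $J$ are the $D/u$ with $u$ a minimal generator of $I$. So $I$ has at most $2(t+3)-5=2t+1$ minimal generators. The Betti numbers of $\kk[x,y,z]/I$ are therefore $1,\beta_1,\beta_2,t$ with $\beta_1\leq 2t+1$ and $\beta_2=\beta_1+t-1\leq 3t$. The last syzygies all have degree $e+3$.

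Suppose that the Hilbert series of two such algebras differ by $\alpha s^i$ with $\alpha>0$. After multiplication by $(1-s)^3$, the positive coefficients of this difference add up to $4\alpha$. Computing the same difference from the two resolutions, the terms $1$ and $-ts^{e+3}$ cancel. Hence $4\alpha\leq(2t+1)+3t$. The last assertion follows from Corollary~\ref{C:ICP}.
\end{proof}

\begin{remark}
Our constructions do not address the entries $h_{e-1}$ and $h_{e-2}$, and we have made no attempt to keep the socle degree small. We do not know the smallest socle degree or the smallest type of a counterexample to the ICP in three variables.
\end{remark}

\begin{thebibliography}{BMMNZ12}

\bibitem[BMMNZ12]{BMMNZ12}
Mats Boij, Juan~C. Migliore, Rosa~M. Mir\'o-Roig, Uwe Nagel, and Fabrizio Zanello.
\newblock On the shape of a pure $O$-sequence.
\newblock {\em Mem. Amer. Math. Soc.}, 218(1024), 2012.

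\bibitem[CV15]{CV15}
Alexandru Constantinescu and Matteo Varbaro.
\newblock $h$-vectors of matroid complexes.
\newblock In {\em Combinatorial Methods in Topology and Algebra}. Springer, 2015. arXiv:1212.3226.

\bibitem[GJ79]{GJ79}
Michael~R. Garey and David~S. Johnson.
\newblock {\em Computers and Intractability: A Guide to the Theory of NP-Completeness}.
\newblock W.~H. Freeman, 1979.

\bibitem[Hau05]{Hau05}
Tam\'as Hausel.
\newblock Quaternionic geometry of matroids.
\newblock {\em Cent. Eur. J. Math.}, 3(1):26--38, 2005.

\bibitem[Hib89]{Hib89}
Takayuki Hibi.
\newblock What can be said about pure $O$-sequences?
\newblock {\em J. Combin. Theory Ser. A}, 50(2):319--322, 1989.

\bibitem[HSZ13]{HSZ13}
Huy~T\`ai H\`a, Erik Stokes, and Fabrizio Zanello.
\newblock Pure $O$-sequences and matroid $h$-vectors.
\newblock {\em Ann. Comb.}, 17(3):495--508, 2013.

\bibitem[Iar84]{Iar84}
Anthony Iarrobino.
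\newblock Compressed algebras: Artin algebras having given socle degrees and maximal length.
\newblock {\em Trans. Amer. Math. Soc.}, 285(1):337--378, 1984.

\bibitem[MNZ13]{MNZ13}
Juan Migliore, Uwe Nagel, and Fabrizio Zanello.
\newblock Pure $O$-sequences: known results, applications, and open problems.
\newblock In {\em Commutative Algebra}, pages 527--550. Springer, 2013. arXiv:1204.5247.

\bibitem[MS05]{MS05}
Ezra Miller and Bernd Sturmfels.
\newblock {\em Combinatorial Commutative Algebra}, volume 227 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 2005.

\bibitem[PZ15]{PZ15}
Adri\'an Pastine and Fabrizio Zanello.
\newblock Two unfortunate properties of pure $f$-vectors.
\newblock {\em Proc. Amer. Math. Soc.}, 143(3):955--964, 2015.

\bibitem[Sta77]{Sta77}
Richard~P. Stanley.
\newblock Cohen--Macaulay complexes.
\newblock In {\em Higher Combinatorics}, pages 51--62. Reidel, 1977.

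\bibitem[Zan09]{Zan09}
Fabrizio Zanello.
\newblock Interval conjectures for level Hilbert functions.
\newblock {\em J. Algebra}, 321(10):2705--2715, 2009.

\end{thebibliography}

\end{document}
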